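\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\CE}{C_{\rm Exact}}
\newcommand{\CW}{C_{\rm Wyner}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Exact Common Information of Gaussian Vectors: A Formula for Four Terminals and Uncomputability for Many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least rate of common randomness from which $k$ terminals can generate a jointly Gaussian vector exactly. Yu recently found this rate for two scalar terminals. We prove that: 1) for $k\le4$, with arbitrary dimensions and any positive definite covariance, the rate is the value of an explicit convex program; and 2) for $k=3232$, no algorithm approximates the rate to within one nat from a rational covariance matrix. Hence no computable formula covers all Gaussian sources, although Wyner's common information is a log-determinant program for every $k$. We also obtain a closed form for symmetric sources with any number of terminals. The proofs use a generalized Blaschke--Santal\'o inequality, a determinant inequality valid at every blocklength, an exact code based on random rotations, and the undecidability of quantum graph coloring.
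\end{abstract}

\begin{IEEEkeywords}
Exact common information, Gaussian vectors, Distributed simulation, Blaschke--Santal\'o inequality, Uncomputability
\end{IEEEkeywords}

\section{Introduction}

\subsection{Common information}

Suppose that $k$ terminals, which cannot communicate, must output the components of a random tuple $(X_1,\dots,X_k)$ with law $\pi$. An \emph{exact code} of length $n$ is a discrete variable $W$ with kernels $P_{X_i^n|W}$ such that
\[
\sum_w P_W(w)\prod_{i=1}^k P_{X_i^n|W=w}=\pi^{\otimes n}.
\]
The exact common information of Kumar, Li, and El Gamal \cite{KLE} is
\[
\CE(\pi)=\lim_{n\to\infty}\frac1n\inf H(W),
\]
where the infimum runs over exact codes of length $n$. By subadditivity, the limit is also an infimum over $n$. If a vanishing error is tolerated, one obtains Wyner's common information $\CW$ \cite{Wyner,LXC}, the infimum of $I(X_1,\dots,X_k;W)$ over all $W$ that make the $X_i$ conditionally independent.

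The basic question is whether $\CE$ also has a single-letter formula. For two terminals, Yu and Tan \cite{YT} gave a single-letter upper bound and showed that $\CE$ can exceed $\CW$. Yu then solved the scalar Gaussian pair \cite{YuG} and pairs of discrete sources \cite{YuD}. For $k$ scalar terminals with a log-concave density, Li and El Gamal \cite{LE} determined $\CE$ up to an additive gap of order $k^2$.

\subsection{The Gaussian setting}

Let $X_i\in\R^{d_i}$, $d=\sum_i d_i$, and $\pi=\N(0,\Sigma)$ with $\Sigma\succ0$. We write $\CE(\Sigma)$ for $\CE(\pi)$. Blocks of a matrix always refer to the terminals. Let $\dg M$ be the block-diagonal part of $M$, and let $\B_1$ be the space of symmetric block-diagonal matrices. Put
\[
K=\Sigma^{-1},\qquad J=K-\dg K .
\]
For every $k$,
\begin{equation}\label{eq:wyner}
\CW(\Sigma)=\min_{D\in\B_1,\ 0\prec D\preceq\Sigma}\ \frac12\log\frac{\det\Sigma}{\det D}.
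\end{equation}
This is \cite[Theorem 25]{LCCV}, whose maximum-entropy proof also covers vector terminals. For a scalar pair with correlation $\rho\ge0$, Yu \cite{YuG} used Fathi's transport inequality \cite{Fathi} to prove that $\CE=\CW+\rho/(1+\rho)$. The natural extension of this expression is
\begin{equation}\label{eq:formula}
\overline C(\Sigma):=\min_{\substack{D,L\in\B_1\\ 0\prec D\preceq\Sigma,\ L\succeq J}}\ \frac12\log\frac{\det\Sigma}{\det D}+\frac12\tr(LD).
\end{equation}

\subsection{Main results}

The first result solves the problem for up to four terminals.

\begin{thm}\label{thm:four}
If $k\le4$, then $\CE(\Sigma)=\overline C(\Sigma)$ for all $d_1,\dots,d_k$ and all $\Sigma\succ0$. After minimization over $L$, the objective in \eqref{eq:formula} is convex on $\{D\in\B_1:0\prec D\preceq\Sigma\}$.
\end{thm}

The second shows that neither \eqref{eq:formula} nor any other formula that can be evaluated numerically is valid for all $k$.

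\begin{thm}\label{thm:unc}
Fix $k\ge3232$. No algorithm, given $d_1,\dots,d_k$ and a matrix $\Sigma\succ0$ with rational entries, always returns a rational number within one nat of $\CE(\Sigma)$.
\end{thm}

We have not optimized the number $3232$, and the cases $5\le k<3232$ remain open. The bounds behind Theorem \ref{thm:four} have two consequences for every $k$.

\begin{cor}\label{cor:sym}
Suppose that the terminals are scalar and that $\Sigma$ is invariant under a transitive group of permutations. If $\lambda_1\le\dots\le\lambda_k$ are its eigenvalues, then
\[
\CE(\Sigma)=\frac12\sum_{j=1}^k\Big(\log\frac{\lambda_j}{\lambda_1}+1-\frac{\lambda_1}{\lambda_j}\Big).
\]
\end{cor}

For example, $k$ variables with common correlation $\rho\ge0$ have
\[
\CE=\frac12\log\frac{1+(k-1)\rho}{1-\rho}+\frac{k\rho}{2(1+(k-1)\rho)} .
\]

\begin{cor}\label{cor:gap}
Always $\CE(\Sigma)\le2\CW(\Sigma)$. Unless the terminals are independent, $\CE(\Sigma)>\CW(\Sigma)$.
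\end{cor}

Our converse begins with the coupling bound of \cite{YT,YuG}. In place of Fathi's inequality it uses a theorem of Courtade and Wang \cite{CW}, proved earlier for even functions by Nakamura and Tsuji \cite{NT}. This leaves a nonconvex problem over matrices of unbounded size. We show that the problem reduces to one letter when $k\le4$, and that it can encode the halting problem when $k$ is large.

The undecidability comes from $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}. The closest work is by Wydaeghe \cite{Wyd}, who used that theorem to prove that the capacities of Gaussian relay and interference networks are uncomputable. There, as here, a scalar problem with two optima turns covariance matrices into projections. In our setting the constraints must be built into a single covariance matrix, and the code must reproduce the source law without error. For finite sources, Bruno and Vaccaro \cite{BV} showed that $\CW$ and the one-letter common entropy are NP-hard to compute.

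\subsection{Notation}

Logarithms are natural. The Euclidean and Frobenius norms are written $|\cdot|$, and the operator norm $\|\cdot\|$. We view $n$ source letters as a $d\times n$ matrix or as a vector in $\R^d\otimes\R^n$, and we omit identity factors, so that $M$ may stand for $M\otimes I_n$. Let $\B_n$ be the space of symmetric block-diagonal matrices on $\R^d\otimes\R^n$. We write $\tau=\frac1n\tr$, and $\bar A$ for $\frac1n$ times the partial trace of $A$ over $\R^n$.

A pair $A,L\in\B_n$ is \emph{admissible} if $A\succ0$ and $L\succeq J$. Its cost is
\[
\Gamma(A,L)=\tfrac12\big[\log\det\Sigma+\tau(LA-\log A)\big].
\]
For $n=1$ this is the objective in \eqref{eq:formula}.

We use two matrix facts. First, if $Y\succ0$ and $U^\top U=I$, then
\begin{equation}\label{eq:compress}
Y\succeq URU^\top\quad\Longrightarrow\quad(U^\top Y^{-1}U)^{-1}\succeq R,
\end{equation}
by congruence with $Y^{-1}U(U^\top Y^{-1}U)^{-1}$. Second, for $0\prec A\in\B_n$, semidefinite duality gives
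\begin{equation}\label{eq:sdp}
\max\{\tr(Q\Theta):\Theta\succeq0,\ \dg\Theta=A\}=\min\{\tr(YA):Y\in\B_n,\ Y\succeq Q\},
\end{equation}
and optimal pairs satisfy $(Y-Q)\Theta=0$.

\section{Proof of Theorem \ref{thm:four}}

The converse follows the route
\[
\text{exact code}\ \Longrightarrow\ \text{worst coupling}\ \Longrightarrow\ \text{determinant problem}\ \Longrightarrow\ \text{one letter}.
\]
Only the last step requires $k\le4$.

\subsection{A Multi-letter Bound}

For a symmetric $d\times d$ matrix $Q$ with $\dg Q\succ0$, define
\[
\beta(Q)=\inf\{\tau(\log Y):\ n\ge1,\ Y\in\B_n,\ Y\succeq Q\}.
\]
Every feasible $Y$ satisfies $Y\succeq\dg Q$, so $\beta(Q)\ge\log\det\dg Q$. If $Q'\preceq Q+\eps I$, replacing $Y$ by $Y+\eps I$ gives $\beta(Q')\le\beta(Q)+\eps\tr[(\dg Q)^{-1}]$. Hence $\beta$ is continuous. For $D,m\in\B_1$ with $m\succ0$, put
\begin{align*}
\Lambda(D,m)&=\tfrac12\big[\log\det\Sigma+d-\tr(mD)+\beta(J+m)\big],\\
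\underline C(\Sigma)&=\min_{0\preceq D\preceq\Sigma}\ \sup_{m\succ0}\ \Lambda(D,m).
\end{align*}
The supremum is lower semicontinuous in $(\Sigma,D)$, and it is infinite for singular $D$. By compactness, the minimum is attained and $\underline C$ is lower semicontinuous.

\begin{lem}[{Courtade--Wang \cite[Theorem 2]{CW}}]\label{lem:CW}
Let $Q$ be a symmetric matrix on a direct sum of $k$ Euclidean spaces. Consider
\[
\sum_{i=1}^k h(\mu_i)-\frac12\sup\E[Z^\top QZ],
\]
where the supremum is over couplings $Z$ of $\mu_1,\dots,\mu_k$. This functional has the same supremum over centered absolutely continuous laws with finite second moments as over centered Gaussian laws.
\end{lem}

On $\R^d\otimes\R^n$, for Gaussian laws with covariances $A\in\B_n$, the supremum over couplings equals \eqref{eq:sdp}. Also $\tr(YA)-\log\det A\ge nd+\log\det Y$. So Lemma \ref{lem:CW} gives, for centered $\mu_i$,
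\begin{equation}\label{eq:BS}
\frac12\sup\E[Z^\top QZ]-\sum_i h(\mu_i)\ge\frac n2\beta(Q)-\frac{nd}2\log(2\pi).
\end{equation}

\begin{prop}\label{prop:conv}
For every $k$, $\CE(\Sigma)\ge\underline C(\Sigma)$.
\end{prop}

\begin{IEEEproof}
Fix an exact code with output $X$, and a value $w$ with $P_W(w)>0$. The conditional laws of the terminals are dominated by multiples of Gaussian laws. They therefore have bounded densities $p_i$, finite second moments, and finite entropies. We have
\[
P_W(w)\prod_i p_i(x_i)\le\pi^{\otimes n}(x)
\]
almost everywhere. Averaging over products of small balls shows that this holds whenever each $x_i$ is a Lebesgue point of $p_i$. It thus holds almost surely under every coupling, including singular ones.

Let $A_w\in\B_n$ be the conditional covariance, and let $\mu_i$ be the centered conditional laws. Taking logarithms and integrating gives
\[
-\log P_W(w)\ge\frac n2\log\det(2\pi\Sigma)+\frac12\E[X^\top KX\mid w]+\frac12\sup\E[Z^\top JZ]-\sum_i h(\mu_i).
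\]
Every coupling has $\E[Z^\top mZ]=n\tr(m\bar A_w)$. Apply \eqref{eq:BS} with $Q=J+m$ and average over $w$. Since $\E[X^\top KX]=nd$, we obtain $H(W)\ge n\Lambda(D,m)$ for all $m\succ0$, where $D=\E\bar A_W$. The law of total covariance gives $D\preceq\Sigma$.
\end{IEEEproof}

\subsection{Evaluation of the Bound for Four Terminals}

\begin{prop}\label{prop:four}
If $k\le4$ and $0\prec D\preceq\Sigma$, then $\sup_m\Lambda(D,m)=\min_{L\succeq J}\Gamma(D,L)$.
\end{prop}

\begin{IEEEproof}
The choice $Y=L+m$ in the definition of $\beta$ gives ``$\le$''. Both sides are invariant under linear changes of coordinates at the terminals, so assume $D=I$. Then $0\prec K\preceq I$ and $\|K-\frac12I\|\le\frac12$. Consequently, if $u$ is supported on block $i$ and $v$ vanishes on that block,
\begin{equation}\label{eq:half}
u^\top Jv=u^\top(K-\tfrac12I)v\le\tfrac12|u||v|.
\end{equation}
Let $(L,\Theta)$ be an optimal pair in \eqref{eq:sdp} for $Q=J$ and $A=I$. Put $G=L-J$. Then $G\succeq0$, $L=\dg G\succeq0$, and $G\Theta=0$. We first show that
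\begin{equation}\label{eq:norms}
\|L\|\le\tfrac12\sqrt{k-1}\le\tfrac{\sqrt3}2,\qquad\|G\|\le\sqrt{k/2}\le\sqrt2 .
\end{equation}

Every block of $\Theta$ is a contraction. For a unit vector $u$ supported on block $i$, the vector $\Theta u-u$ vanishes on that block and has norm at most $\sqrt{k-1}$. Moreover, $u^\top Lu=u^\top L\Theta u=u^\top J(\Theta u-u)$. So \eqref{eq:half} gives the first bound.

Next let $u=\sum_iu_i$ be a unit vector in the range of $G$, split into blocks. Then $\Theta u=0$. The vector $v_i=\Theta u_i-u$ vanishes on block $i$, and $|v_i|^2=|\Theta u_i|^2+1\le k|u_i|^2+1$. Hence
\[
u^\top Gu=\sum_iu_i^\top Jv_i\le\frac12\Big(\sum_i|v_i|^2\Big)^{1/2}\le\frac12\sqrt{2k},
\]
which is the second bound.

Take $m=I-L\succ0$. Then $\Lambda(I,m)=\Gamma(I,L)+\frac12\beta(I-G)$, so it suffices to prove $\beta(I-G)\ge0$. Let $Y=I+\Delta\in\B_n$ satisfy $Y\succeq I-G$. Let $\Pi$ be the projection onto $\ker G$, and set $\gamma=\sqrt2$. By \eqref{eq:norms},
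\[
\Delta\succeq-L\succeq-\tfrac{\sqrt3}2I,\qquad\gamma I+\Delta\succeq\gamma I-G\succeq\gamma\Pi .
\]
By \eqref{eq:compress}, $\Pi(\gamma I+\Delta)^{-1}\Pi\preceq\Pi/\gamma$. Take the trace against $\Theta=\Pi\Theta\Pi$. As $\dg\Theta=I$ and $\Delta$ is block diagonal, we get $\tau[(\gamma I+\Delta)^{-1}]\le d/\gamma$. Equivalently,
\[
\tau\big[\gamma\Delta(\gamma I+\Delta)^{-1}\big]\ge0 .
\]

It remains to check that $\log(1+x)\ge\gamma x/(\gamma+x)$ for $x\ge-\sqrt3/2$. The derivative of the difference has the sign of $x(x+2\sqrt2-2)$, so its minimum is at $0$ or at $-\sqrt3/2$. At $0$ the difference vanishes. At $-\sqrt3/2$ the left side exceeds $-2.02$ and the right side is below $-2.23$. Thus $\tau(\log Y)\ge0$.
\end{IEEEproof}

Propositions \ref{prop:conv} and \ref{prop:four} give $\CE\ge\overline C$ for $k\le4$. They also give the convexity claim, because $\Lambda$ is affine in $D$.

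\subsection{A Covering Lemma}

Both of our codes rest on the next lemma. It combines the covering argument of Yu and Tan \cite{YT} with a dyadic decomposition in the manner of Li and El Gamal \cite{LE}.

\begin{lem}\label{lem:cover}
Suppose that for every $\eps>0$ and infinitely many $n$ there is a random finite measure $\nu$, which is a product across the terminals, such that
\[
\nu\le e^{n(R+\eps)}\pi^{\otimes n},\qquad\E\nu\le\pi^{\otimes n},\qquad\E\,\nu(\R^{d\times n})\ge1-\eps .
\]
Then $\CE(\Sigma)\le R$.
\end{lem}

\begin{IEEEproof}
\emph{Step 1: Quantized sources.} Let $\hat\pi$ arise from $\pi$ by applying a finite quantizer at each terminal, and let $\hat{\mathcal X}$ be its support. Quantize $\nu$ likewise, and let $\tilde\nu$ be the average of $\lceil e^{n(R+2\eps)}\rceil$ independent copies. At any given point, the Chernoff bound shows that $\tilde\nu>(1+\eps)\hat\pi^{\otimes n}$ with probability at most $\exp(-\eps^2e^{n\eps}/3)$. The total mass of $\tilde\nu$ has variance at most $e^{-n\eps}$. So for large $n$, some realization has mass at least $1-2\eps$ and satisfies $\tilde\nu\le(1+\eps)\hat\pi^{\otimes n}$ everywhere.

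The remainder $\hat\pi^{\otimes n}-\tilde\nu/(1+\eps)$ has mass at most $3\eps$ and is a mixture of point masses. We obtain an exact code with
\[
H(W)\le n(R+2\eps)+3\eps n\log|\hat{\mathcal X}|+2\log2 .
\]
Therefore $\CE(\hat\pi)\le R$.

\emph{Step 2: Removing the quantizer.} On each dyadic cube of side $2^{-l}$, let $\pi_l$ equal the infimum of the density $\pi$ over that cube. Put $\pi_{-1}=0$. The series $\pi=\sum_{l\ge0}(\pi_l-\pi_{l-1})$ expresses $\pi$ as a mixture of uniform laws on cubes. Its weights have finite entropy: level $l$ has mass $O(2^{-l})$, the unit cube containing $X$ has finite entropy, and that cube contains $2^{ld}$ cubes of level $l$.

Let each terminal quantize $[-j,j)^{d_i}$ with mesh $2^{-j}$, using one extra symbol for overflow. Let $\tilde\pi_j$ be the cellwise average of $\pi$ on the box $[-j,j)^d$, and zero outside. On the box, $\log\pi$ is $O(j)$-Lipschitz, so $(1-\eta_j)\tilde\pi_j\le\pi_j$ for some $\eta_j=O(j2^{-j})$. Write
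\[
\pi-(1-\eta_j)\tilde\pi_j=\big(\pi-\pi_j1_{\rm box}\big)+\big(\pi_j1_{\rm box}-(1-\eta_j)\tilde\pi_j\big)=\sum_cp_c\,\mathrm{Unif}(c).
\]
The first bracket is a tail of the mixture above. The second has mass at most $\eta_j$, spread over $(2j2^j)^d$ cubes. Hence $\sum_cp_c$ and $\sum_cp_c\log(1/p_c)$ tend to zero as $j\to\infty$.

Run an exact code for $\hat\pi$ and append each terminal's overflow pattern to $W$. This preserves conditional independence. Discard a letter if some terminal overflows, and otherwise discard it independently with probability $\eta_j$. For each discarded letter, draw a cube $c$ with probability proportional to $p_c$. Append these decisions and cubes to $W$.

On a retained letter, each terminal samples uniformly from its cell. On a discarded letter, it samples uniformly from its factor of $c$. The output law is exactly $\pi^{\otimes n}$, and the added entropy per letter vanishes as $j\to\infty$.
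\end{IEEEproof}

\subsection{Achievability}\label{sec:ach}

Let $A,L\in\B_n$ be a direct sum of copies of finitely many fixed admissible pairs, in fixed proportions. Assume that $S:=\Sigma-\bar A\succeq0$. Take independent $a\sim\N(0,S\otimes I_n)$ and $Z\sim\N(0,A)$, and put $X=a+Z$. Call an event \emph{local} if it is an intersection of $k$ events, the $i$th of which depends only on $(a,Z_i)$.

Since $K\preceq\dg K+L$, the conditional density of $X$ satisfies
\[
2\log\frac{p(X|a)}{\pi^{\otimes n}(X)}\le n\log\det\Sigma-\log\det A+a^\top Ka+2a^\top KZ+Z^\top(\dg K+L-A^{-1})Z .
\]
The right side has mean $2n\Gamma(A,L)$. It is a sum of functions of the individual pairs $(a,Z_i)$, each with variance $O(n)$. Chebyshev's inequality gives local events $\mathcal E$ with $\Pr(\mathcal E)\to1$ such that
\begin{equation}\label{eq:typ}
\Pr(X\in\cdot\,,\ \mathcal E\mid a)\le e^{n(\Gamma(A,L)+\eps)}\pi^{\otimes n}.
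\end{equation}
The left side is a product measure. If $A=D\otimes I_n$, then $X\sim\pi^{\otimes n}$ and Lemma \ref{lem:cover} applies. Thus
\begin{equation}\label{eq:ub}
\CE(\Sigma)\le\overline C(\Sigma)\qquad\text{for every }k .
\end{equation}
This completes the proof of Theorem \ref{thm:four}.

\subsection{Proofs of the Corollaries}

For Corollary \ref{cor:sym}, scale so that $\lambda_1=1$. The pair $D=I$, $L=I-\dg K$ in \eqref{eq:ub} gives the upper bound. Let $\Pi$ be the projection onto $\ker(\Sigma-I)$. By symmetry, $\Pi$ and $K$ have constant diagonals. If $D\preceq\Sigma$, taking the trace against $\Pi$ gives $\tr D\le d$. If $Y\succeq K\succeq\Pi$, then \eqref{eq:compress} gives $\tau(Y^{-1})\le d$, so $\tau(\log Y)\ge\tau(I-Y^{-1})\ge0$. Hence $\Lambda(D,\dg K)\ge\frac12[\log\det\Sigma+d-\tr K]$, which is the matching lower bound.

For Corollary \ref{cor:gap}, take $D$ optimal in \eqref{eq:wyner} and $L=D^{-1}-\dg K$. Then $\tr(LD)=d-\tr(KD)\le-\log\det(KD)=2\CW$, so $\CE\le2\CW$. For strictness, choose coordinates in which the minimizer defining $\underline C$ is $I$. Then $\CE\ge\Lambda(I,I)\ge\CW+\frac12\beta(I+J)$. A block-diagonal $Y\succeq I+J$ satisfies $Y\succeq I$ and has $n$ eigenvalues at least $1+\lambda_{\max}(J)$. Finally, $\lambda_{\max}(J)>0$ because $J$ is nonzero and traceless.

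\section{Proof of Theorem \ref{thm:unc}}

The reduction follows the route
\[
\text{Turing machine}\ \Longrightarrow\ \text{graph}\ \Longrightarrow\ \text{four operator inequalities}\ \Longrightarrow\ Q\ \Longrightarrow\ \Sigma .
\]
For the resulting source, a good code must use a conditional variance larger than the source variance on a small fraction of the dimensions. No decomposition into independent Gaussian vectors allows this, so we first construct a code that does.

\subsection{A Code with Random Rotations}

\begin{prop}\label{prop:rot}
There is an absolute integer $c_0$ with the following property. Let $(A^0,L^0)$ in $\B_1$ and $(A^1,L^1)$ in $\B_\ell$ be admissible. Let $\kappa\ge2$, let $t\in(0,(\kappa d)^{-c_0}]$ be rational, and suppose that
\[
S:=\Sigma-(1-t)A^0-t\bar A^1\succeq0 .
\]
Put $B=S+A^0_1$, where $A^0_1$ is the first block of $A^0$ padded with zeros. If the spectra of $\Sigma,A^0,A^1,B$ lie in $[1/\kappa,\kappa]$, then
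\[
\CE(\Sigma)\le(1-t)\Gamma(A^0,L^0)+t\,\Gamma(A^1,L^1).
\]
\end{prop}

The bound on $t$ does not depend on $\ell$, which is essential below. In the proof, a common rotation reduces the problem to the law of the Gram matrix, and the first terminal corrects the fluctuations of that matrix.

\begin{IEEEproof}
Here $O(\cdot)$ hides only factors bounded by a fixed power of $\kappa d$, and $c_0$ is taken large enough for the comparisons below. Constants $C$ may depend on all the data and on $\eps$, but not on $n$ or on the point $g$. Put $\delta=t^{1/3}$.

Split the $n$ columns into sets $I_0,I_1,I_2$ of sizes $(1-2t)n$, $tn$, $tn$, with $tn$ a multiple of $\ell$. Use copies of $(A^0,L^0)$ on $I_0\cup I_1$ and copies of $(A^1,L^1)$ on $I_2$. Define $a,Z,X,\mathcal E$ as in Section \ref{sec:ach}. By adding local norm conditions to $\mathcal E$, we may assume that on $\mathcal E$,
\begin{equation}\label{eq:trunc}
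|X_{I_0}|^2=O(n),\qquad|X_{I_1\cup I_2}|^2=O(tn).
\end{equation}
The columns of $X$ in $I_0\cup I_1$ are i.i.d.\ with covariance $\Sigma^0=S+A^0=\Sigma+O(t)$. Let $V$ consist of the columns of $a+Z_1$ in $I_0$. They are i.i.d.\ with covariance $B$. Set
\[
\hat G=\frac{XX^\top-n\Sigma}{\sqrt n},\qquad\hat H=\frac{VV^\top-|I_0|B}{\sqrt n},\qquad\Xi=\hat G-\hat H .
\]

\emph{Step 1: A local weight.} For symmetric $\theta$ and $g$, write $\langle\theta,g\rangle=\frac12\tr(\theta g)$ and $v_B(\theta)=\frac12\tr[(\theta B)^2]$, and define $v_\Sigma$ likewise. Let $\N(v)$ be the centered Gaussian law under which $\langle\theta,\cdot\rangle$ has variance $v(\theta)$. Since $\E[\Xi|V]=0$, the central limit theorem shows that $(\hat H,\Xi)$ converges in law to $\N((1-2t)v_B)\otimes\N(v')$, where
\begin{equation}\label{eq:slack}
v'(\theta)=v_\Sigma(\theta)-v_B(\theta)+O(t|\theta|^2)\le v_\Sigma(\theta)-\frac{|\theta|^2}{4\kappa^2}.
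\end{equation}
We can therefore choose a continuous, compactly supported $\psi\ge0$ such that the measure $\psi\,\N((1-2t)v_B)$ has mass above $1-2\eps$ and is at most $(1-\eps)\N(v_\Sigma-v')$.

Let $f_n$ be the density of $\hat G$ after weighting by $\psi(\hat H)$. Let $\varphi_n$ be the density that $\hat G$ would have if $X\sim\pi^{\otimes n}$. We compare the two laws in three ranges.

\emph{Step 2: Bounded $g$.} The columns in $I_1$ contribute to $\hat G$ a normalized Wishart matrix, independent of all other terms. Its density converges uniformly to a Gaussian density by the local limit theorem \cite[Theorem 19.1]{BR}. Likewise, $\varphi_n$ converges uniformly to the density $\varphi$ of $\N(v_\Sigma)$. By convolution, $f_n$ converges locally uniformly to a function that is at most $(1-\eps)\varphi$. So $f_n\le\varphi_n$ on any fixed ball for large $n$.

\emph{Step 3: $|g|\le\delta\sqrt n$.} Take $\theta=KgK$, so that $\langle\theta,g\rangle=v_\Sigma(\theta)$ and $|\theta|=O(\delta\sqrt n)$. Under tilting by $e^{\langle\theta,\hat G\rangle}$, the columns in $I_1$ remain independent of the rest and have covariance $((\Sigma^0)^{-1}-\theta/\sqrt n)^{-1}$. Their normalized Gram matrix still has density at most $C$. Hence
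\[
f_n(g)\le Ce^{-v_\Sigma(\theta)}\,\E\big[\psi(\hat H)e^{\langle\theta,\hat G\rangle}\big].
\]
Given $V$, the matrix $X$ is Gaussian, with covariance of norm $O(1)$. On the support of $\psi$, its mean has squared norm $O(n)$. For $x\sim\N(b,\Omega)$ and small symmetric $\Theta$,
\[
\log\E e^{x^\top\Theta x/2}=-\tfrac12\log\det(I-\Omega\Theta)+\tfrac12b^\top\Theta(I-\Omega\Theta)^{-1}b .
\]
Expanding this with $\Theta=\theta\otimes I_n/\sqrt n$ gives
\[
\log\E[e^{\langle\theta,\hat G\rangle}|V]=\langle\theta,\hat H\rangle+\tfrac12\operatorname{Var}(\langle\theta,\hat G\rangle|V)+O(|\theta|^3/\sqrt n).
\]
The conditional variance is affine in $VV^\top/n$ and has mean $v'(\theta)$. On the support of $\psi$ it is thus within $C|\theta|^2/\sqrt n\le C|\theta|$ of $v'(\theta)$. On the other side, the Wishart density satisfies
\[
\log\frac{\varphi_n(g)}{\varphi_n(0)}=\frac{n-d-1}2\log\det\Big(I+\frac{Kg}{\sqrt n}\Big)-\frac{\sqrt n}2\tr(Kg)\ge-\tfrac12v_\Sigma(\theta)-O(\delta|\theta|^2)-C .
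\]
Together with \eqref{eq:slack}, these estimates yield
\[
\log\frac{f_n(g)}{\varphi_n(g)}\le C+C|\theta|-\Big(\frac1{8\kappa^2}-O(\delta)\Big)|\theta|^2 .
\]
The right side is negative outside a fixed ball. With Step 2, $f_n\le\varphi_n$ on $\{|g|\le\delta\sqrt n\}$ for large $n$.

\emph{Step 4: $|g|>\delta\sqrt n$.} Fix $x$ satisfying \eqref{eq:trunc} with $|\hat G(x)|>\delta\sqrt n$. The unweighted density of $X$ at $x$ is at most $e^{O(tn)}\pi^{\otimes n}(x)$. On $I_0$ this follows from $\Sigma^0=\Sigma+O(t)$. On the other columns it follows from \eqref{eq:trunc} and the spectral bounds.

Gaussian regression, with $R=B(\Sigma^0)^{-1}$, gives
\[
\E[VV^\top|X=x]-|I_0|B=R\big(x_{I_0}x_{I_0}^\top-|I_0|\Sigma^0\big)R^\top .
\]
The middle factor is $\sqrt n\,\hat G(x)+O(tn)$, so some entry of the left side has magnitude at least $\delta n/O(1)$. Given $X=x$, the fluctuation of that entry of $VV^\top$ is a Gaussian variable of variance $O(n)$ plus a centered sum of at most $n$ i.i.d.\ products of Gaussian variables. Bernstein's inequality gives
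\[
\E[\psi(\hat H)|X=x]\le C\exp\big(-\delta^2n/O(1)\big).
\]
Since $\delta^2=t^{2/3}$, this outweighs $e^{O(tn)}$. So for large $n$, the density of $X$ weighted by $1_{\mathcal E}\psi(\hat H)$ is at most $\pi^{\otimes n}$ throughout this range.

\emph{Step 5: Rotation.} We have shown that the law of $XX^\top$, weighted by $1_{\mathcal E}\psi(\hat H)$, is dominated by its law under $\pi^{\otimes n}$. Let $U$ be an independent Haar orthogonal $n\times n$ matrix. Let $\nu$ be the weighted law of $XU$ given $(a,U)$. It is a product measure, because $\hat H$ depends only on $(a,Z_1)$.

The law of $xU$ depends only on $xx^\top$, and $\pi^{\otimes n}$ is rotation invariant. Hence $\E\nu\le\pi^{\otimes n}$. The mean mass of $\nu$ is eventually at least $1-3\eps$, and \eqref{eq:typ} holds for $\nu$ up to the factor $\max\psi$. Lemma \ref{lem:cover} finishes the proof.
\end{IEEEproof}

\subsection{Colorings as Four Operator Inequalities}

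For a finite simple graph $\mathsf G$, define
\[
\df(\mathsf G)=\inf\sum_{\text{edges }vw}\ \sum_{a\in\mathbb Z_3}\frac1\ell\tr(E_{v,a}E_{w,a}).
\]
The infimum is over $\ell\ge1$ and orthogonal projections on $\mathbb C^\ell$ with $\sum_aE_{v,a}=I$ for every vertex $v$.

\begin{lem}[Harris \cite{Harris}, based on \cite{MIP}; see also \cite{CM}]\label{lem:harris}
From a Turing machine one can compute a graph $\mathsf G$ such that $\df(\mathsf G)=0$ if the machine halts, and $\df(\mathsf G)>0$ otherwise.
\end{lem}

We may assume that $\mathsf G$ is connected, by joining its components with paths of length two. Indeed, if different components act on different tensor factors, the measurements at the ends of such a path commute, and the middle vertex can be colored at no cost.

Number the vertices $1,\dots,h$. Give vertex $v$ a cycle $\mathcal C_v$ of $h+v$ points, one of which is marked. For each edge $vw$, reserve one point of $\mathcal C_v$ and one of $\mathcal C_w$, never reserving a point twice. On $\R^N=\bigoplus_v\R^{\mathcal C_v}\otimes\R^3$, define four orthogonal matrices:
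\begin{itemize}
\item $\mathsf Z$ changes the sign at the marked points;
\item $\mathsf R$ rotates every cycle by one step;
\item $\mathsf S$ shifts the coordinates of $\R^3$ cyclically;
\item $\mathsf T$ swaps the two points reserved for each edge, and acts as $\mathsf S$ at unreserved points.
\end{itemize}
Write $P[T]=T^\top PT$. For $j=1,\dots,4$, set
\[
\Omega_j(P,P')=\tfrac12\big(P[T_{j1}]+P[T_{j2}]\big)-\tfrac{\lambda_j}2\big(P'[T_{j3}]+P'[T_{j4}]\big)-\mu_jI,
\]
with the following data:
\[
\begin{array}{c|c|c|c|l}
j&T_{j1},\dots,T_{j4}&\lambda_j&\mu_j&\text{meaning of }\Omega_j(P,P)\preceq0\\\hline
1&\mathsf Z,\mathsf Z,I,I&1&0&P[\mathsf Z]\preceq P\\
2&\mathsf R,\mathsf R,I,I&1&0&P[\mathsf R]\preceq P\\
3&\mathsf T,\mathsf T,\mathsf S,\mathsf S^2&2&0&P[\mathsf T]\preceq P[\mathsf S]+P[\mathsf S^2]\\
4&I,\mathsf S,I,I&0&1/2&P+P[\mathsf S]\preceq I
\end{array}
\]

To take limits of matrices of growing size, we use a tracial ultraproduct $\mathcal M$. It consists of the norm-bounded sequences of complex matrices, modulo those with $\tau(x^*x)\to0$ along a fixed free ultrafilter. It is a $C^*$-algebra with a faithful trace, and the quotient map respects order and continuous functional calculus. A projection in $\mathcal M$ lifts to a sequence of projections, and any finite orthogonal decomposition of it lifts to decompositions of that sequence; see \cite[Section 3]{KPS}.

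\begin{lem}\label{lem:color}
(a) If $\df(\mathsf G)=0$, there are projections $P$ on spaces $\R^N\otimes\R^\ell$ with $\bar P=I/3$, with $\Omega_j(P,P)\preceq0$ for $j\ne3$, and with $\tau[\Omega_3(P,P)_+]$ arbitrarily small.

(b) If a nonzero projection $P\in M_N(\mathcal M)$ satisfies $\Omega_j(P,P)\preceq0$ for all $j$, then $\df(\mathsf G)=0$.
\end{lem}

\begin{IEEEproof}
(a) Take a coloring $(E_{v,a})$ of small cost $\eps$. Regard $\mathbb C^\ell$ as a real space, and form the direct sum of the three cyclic relabelings of the colors. Every $E_{v,a}$ is then real with normalized trace $1/3$, and the cost is unchanged. Put
\[
P=\bigoplus_vI_{\mathcal C_v}\otimes\operatorname{diag}(E_{v,0},E_{v,1},E_{v,2}).
\]
Then $\bar P=I/3$, $P$ commutes with $\mathsf Z$ and $\mathsf R$, and $P+P[\mathsf S]+P[\mathsf S^2]=I$. So $\Omega_3(P,P)=P+P[\mathsf T]-I$. The positive eigenvalues of this matrix are the nonzero singular values of $P\cdot P[\mathsf T]$. Hence $\tau[(\Omega_3)_+^2]=\tau(P\cdot P[\mathsf T])=2\eps$, and $\tau[(\Omega_3)_+]\le\sqrt{2N\eps}$.

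(b) The two sides of inequalities 1 and 2 have equal traces, so $P$ commutes with $\mathsf Z$ and $\mathsf R$. The cycle lengths are distinct and lie in $(h,2h]$. Therefore $\frac14(I-\mathsf Z)\mathsf R^{h+v}(I-\mathsf Z)$ is the projection onto the marked point of $\mathcal C_v$. Together with $\mathsf R$, these projections generate all matrix units within each cycle. Thus $P=\bigoplus_vI_{\mathcal C_v}\otimes P_v$ with $P_v\in M_3(\mathcal M)$.

Put $P_{v,a}=P_v[\mathsf S^a]$. Inequality 4 and its conjugates by $\mathsf S$ show that $P_{v,0},P_{v,1},P_{v,2}$ are mutually orthogonal. Let $\Pi_v$ be their sum. For adjacent $v$ and $w$, inequality 3 and its conjugates give $P_{w,a}\preceq P_{v,a+1}+P_{v,a+2}$. So $P_{v,a}P_{w,a}=0$ and $\Pi_w\preceq\Pi_v$. By connectedness, all $\Pi_v$ equal one nonzero projection $\Pi$. Lifting $\Pi$ and its decompositions gives colorings whose costs tend to zero along the ultrafilter.
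\end{IEEEproof}

\subsection{A Determinant Problem with Two Minima}

Define
\[
\eta=\frac3{\sqrt{197}},\qquad y(x)=1+\frac{\eta^2}{1+x},\qquad F(x)=\log x+100\log y(x).
\]
For $x>0$, the derivative $F'(x)$ has the sign of $(x-\frac{103}{197})(x-2)$. Also
\[
F(0.24)<2.192,\qquad2.204<F(2)<2.205,\qquad F(0.26)>2.214 .
\]
So there is a unique $x_0\in(0.24,0.26)$ with $F(x_0)=F(2)$. On $[x_0,\infty)$, the function $F$ attains its minimum exactly at $x_0$ and at $2$.

We use $32$ \emph{switch} terminals, grouped into $16$ pairs, and $3200$ \emph{bath} terminals. Each terminal has dimension $N$, so $\R^d=\R^{3232}\otimes\R^N$. Let $e$ and $f$ be the unit vectors in $\R^{3232}$ proportional to the indicators of the switch and the bath. The complement of $\operatorname{span}(e,f)$ splits into three subspaces:
\begin{itemize}
\item $\mathcal U$: switch vectors with opposite entries on each pair;
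\item $\mathcal V$: switch vectors with equal entries on each pair and total sum zero;
\item $\mathcal W$: bath vectors with sum zero.
\end{itemize}
On $\operatorname{span}(e,f)\oplus\mathcal U\oplus\mathcal V\oplus\mathcal W$, define
\[
Q^0=\begin{pmatrix}-1&\eta\\\eta&1\end{pmatrix}\oplus x_0I\oplus\sigma I\oplus\omega I,\qquad\sigma=\frac1{15},\quad\omega=\frac1{45}.
\]
Because $-\frac1{16}+\frac{15}{16}\sigma=0$, the principal submatrix of $Q^0$ on any switch pair is $\frac{x_0}2\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.

We now add one positive semidefinite term for each inequality. Put
\begin{gather*}
u_s(x)=\frac1{x-\sigma},\qquad u_b(x)=\frac1{y(x)-\omega},\\
\delta_s=u_s(x_0)-u_s(2)>0,\qquad\delta_b=u_b(2)-u_b(x_0)>0 .
\end{gather*}
Define $p_s,p_b$ by $u_s=u_s(2)+\delta_sp_s$ and $u_b=u_b(2)-\delta_bp_b$. Both are fractional linear functions equal to $1$ at $x_0$ and to $0$ at $2$. Thus both have the form
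\begin{equation}\label{eq:mobius}
\frac{2-x}{2-x_0}\cdot\frac{x_0-\zeta}{x-\zeta},
\end{equation}
with pole $\zeta=\sigma$ for $p_s$ and $\zeta<-1$ for $p_b$. Set
\[
c_j=\Big(\frac{u_s(2)}{\delta_s}+\lambda_j\frac{u_b(2)}{\delta_b}+\mu_j\Big)^{-1},\qquad\alpha_j=\sqrt{\frac{c_j}{2\delta_s}},\qquad\gamma_j=\sqrt{\frac{c_j\lambda_j}{2\delta_b}} .
\]
Choose sixteen orthonormal vectors $g_{jl}$ as follows. The vectors $g_{j1},g_{j2}\in\mathcal V$ are supported on the first and the last eight pairs, respectively, with entries $\pm\frac14$ there. The vectors $g_{j3},g_{j4}\in\mathcal W$ are supported on the two halves of the bath, with entries $\pm\frac1{40}$ there. Four nonconstant rows of the $8\times8$ Walsh--Hadamard matrix, with entries repeated, give such vectors. Define
\[
V_j=\alpha_j\sum_{l=1,2}g_{jl}\otimes T_{jl}+\gamma_j\sum_{l=3,4}g_{jl}\otimes T_{jl},\qquad Q=Q^0\otimes I_N+\sum_{j=1}^4V_jV_j^\top .
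\]
The blocks of $m:=\dg Q$ are $m_sI$ on the switch and $m_bI$ on the bath, where
\[
m_s=\frac{x_0}2+\sum_j\frac{\alpha_j^2}{16},\qquad m_b=\omega+\frac{1-\omega}{3200}+\sum_j\frac{\gamma_j^2}{1600}.
\]
The bounds on $x_0$ give $\delta_s>4$ and $u_b(2)/\delta_b>40$, and we have $u_b(2)>1$. Hence $\sum_jc_j<2.1$, $\gamma_j^2<1/2$, and $\gamma_4=0$. It follows that
\begin{equation}\label{eq:m}
0.12<m_s<0.15,\qquad0.022<m_b<0.024 .
\end{equation}

For $X\succeq x_0I$ on $\R^N\otimes\R^n$, let $Y(X)\in\B_n$ have block $X$ at each switch terminal and block $y(X)$ at each bath terminal. Then
\begin{equation}\label{eq:split}
Y(X)-Q^0=\begin{pmatrix}X+I&-\eta I\\-\eta I&\eta^2(X+I)^{-1}\end{pmatrix}\oplus(X-x_0I)\oplus\Delta,
\end{equation}
where $\Delta\succ0$ acts as $X-\sigma I$ on $\mathcal V$ and as $y(X)-\omega I$ on $\mathcal W$. The first two summands are positive semidefinite. The constants were chosen so that
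\begin{equation}\label{eq:port}
V_j^\top\Delta^{-1}V_j=I+c_j\,\Omega_j\big(p_s(X),p_b(X)\big).
\end{equation}
The ranges of the $V_j$ lie in mutually orthogonal $\Delta$-invariant subspaces. Schur complements therefore give
\begin{equation}\label{eq:feas}
Y(X)\succeq Q\quad\Longleftrightarrow\quad\Omega_j\big(p_s(X),p_b(X)\big)\preceq0\ \text{ for all }j .
\end{equation}
The same computation applies to $X\in M_N(\mathcal M)$.

For a projection $P$, put $X_P=x_0P+2(I-P)$. Then $p_s(X_P)=p_b(X_P)=P$, and $\tau(\log Y(X_P))=32NF(2)$.

\begin{lem}\label{lem:rigid}
We have $\beta(Q)=32NF(2)$. Moreover, let $Y^{(r)}\succeq Q$ be block diagonal with $\tau(\log Y^{(r)})\to\beta(Q)$. Then the inverses $(Y^{(r)})^{-1}$ represent $Y(X_P)^{-1}$ in $M_d(\mathcal M)$, for a projection $P$ with $\Omega_j(P,P)\preceq0$ for all $j$.
\end{lem}

\begin{IEEEproof}
The choice $P=0$ in \eqref{eq:feas} gives $\beta(Q)\le32NF(2)$. Conversely, let $Y\succeq Q$ be block diagonal, so that $Y\succeq Q^0$. Let $B_i=Y_i^{-1}$, and let $B_s$ and $B_b$ be the averages of the $B_i$ over the switch and the bath. By \eqref{eq:m}, $B_i\preceq50I$. Put $X=B_s^{-1}$.

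Applying \eqref{eq:compress} to each switch pair and averaging gives $X\succeq x_0I$. Applying it with $U=(e,f)\otimes I$ gives
\[
\begin{pmatrix}X&0\\0&B_b^{-1}\end{pmatrix}\succeq\begin{pmatrix}-I&\eta I\\\eta I&I\end{pmatrix},\qquad\text{hence}\qquad B_b\preceq y(X)^{-1}\preceq I .
\]
The function $-\log b-b^2/5000$ is convex on $(0,50]$, and $b-\log b$ decreases on $(0,1]$. Convexity and monotonicity pass to traces of matrix functions. Therefore
\begin{align}
\tau(\log Y)-32NF(2)\ge{}&\frac1{5000}\Big(\sum_{\rm switch}\tau[(B_i-B_s)^2]+\sum_{\rm bath}\tau[(B_i-B_b)^2]\Big)\nonumber\\
&+3200\,\tau\big[y(X)^{-1}-B_b\big]+32\,\tau\big[F(X)-F(2)I\big].\label{eq:stab}
\end{align}
All three terms are nonnegative, which gives the value of $\beta(Q)$.

Along a minimizing sequence all three terms tend to zero. The function $b\mapsto\min\{1,F(1/b)-F(2)\}$ extends continuously to $[0,1/x_0]$ and vanishes only at $1/2$ and $1/x_0$. So in the ultraproduct, $B_s=X_P^{-1}$ for a projection $P$. The other two terms show that $B=Y^{-1}$ becomes $Y(X_P)^{-1}$. Finally, $Y\succeq Q$ is equivalent to $B\succeq BQB$, which passes to the ultraproduct. Now apply \eqref{eq:feas}.
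\end{IEEEproof}

\subsection{Construction of the Source}

For small $t\ge0$, let
\[
D=\Big(1-\frac t3\Big)Y(2I)^{-1}+\frac t3\,Y(x_0I)^{-1}\in\B_1,
\]
and denote its scalar blocks by $D_s$ and $D_b$. Define $q>0$, $G$, and $K$ by
\[
q^2=100\eta^2\,\frac{m_bD_b^2}{m_sD_s^2},\qquad G=Y((q-1)I)-Q,\qquad K=D^{-1}-G .
\]

\begin{lem}\label{lem:source}
For all sufficiently small $t\ge0$, we have $1.6<q<1.9$ and $K\succ0$. Whenever these two conditions hold, $\Sigma=K^{-1}$ satisfies:
\begin{enumerate}
\item $J+m=Q$ and $D\preceq\Sigma$;
\item $\ker(\Sigma-D)=\xi\otimes\R^N$ for a vector $\xi$ with no zero entry;
\item some $M\succeq0$ has $\dg M=m$ and $(\Sigma-D)M=0$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
By continuity, it suffices to verify the two conditions at $t=0$. There $D_s=1/2$ and $D_b=197/200$, so $q^2=17.73\,m_b/m_s$. Thus \eqref{eq:m} gives $1.6<q<1.9$.

Next, $K\succeq D^{-1}-(Y((q-1)I)-Q^0)$, and we check the right side using \eqref{eq:split}. On $\operatorname{span}(e,f)$ it is $D^{-1}-rr^\top$ with $r=(\sqrt q,-\eta/\sqrt q)^\top$. This is positive definite because $r^\top Dr<0.95+0.03$. On $\mathcal U\oplus\mathcal V$ it is at least $3-q>0$. On $\mathcal W$ it equals $\omega-\eta^2(\frac1q-\frac13)>0.022-0.014$. So $K\succ0$.

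The matrices $K$ and $Q$ have the same off-diagonal blocks, so $J+m=Q$. At $x=q-1\in(0.6,0.9)$, formula \eqref{eq:mobius} gives
\[
0<p_s(x)<p_b(x),\qquad p_s(x)<x_0/x<1/2 .
\]
All four inequalities in \eqref{eq:feas} are therefore strict. By \eqref{eq:split}, $G\succeq0$ and $\ker G=z\otimes\R^N$, where $z=\eta e+qf$. Thus $K\preceq D^{-1}$, which means $D\preceq\Sigma$.

Moreover, $\ker(\Sigma-D)=D^{-1}\ker G$, so we may take $\xi=\eta e/D_s+qf/D_b$. By the definition of $q$, the squared entries of $\xi$ on the bath and on the switch have ratio $m_b/m_s$. A positive multiple of $\xi\xi^\top\otimes I_N$ serves as $M$.
\end{IEEEproof}

Put $A^0=Y(2I)^{-1}$. By property 2, $B=\Sigma-D+A_1^0$ is positive definite. Choose an integer $\kappa\ge5$ such that, at $t=0$, the spectra of $\Sigma$ and $B$ lie in $(1/\kappa,\kappa)$. Then fix a rational $t\in(0,(\kappa d)^{-c_0}]$ for which this remains true and the two conditions of Lemma \ref{lem:source} hold. Such a $t$ exists by continuity. All matrix entries are algebraic numbers, so $\kappa$, $t$, and $\Sigma$ can be computed from $\mathsf G$. So can the real number
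\[
C_*:=\Lambda(D,m)=\tfrac12\big[\log\det\Sigma+d-\tr(mD)+32NF(2)\big].
\]

\subsection{Evaluation of the Exact Common Information}

\begin{prop}\label{prop:main}
If $\df(\mathsf G)=0$, then $\CE(\Sigma)\le C_*$. If $\df(\mathsf G)>0$, then $\underline C(\Sigma)>C_*$.
\end{prop}

\begin{IEEEproof}
Suppose that $\df(\mathsf G)=0$. Take $P$ from Lemma \ref{lem:color}(a), and let $R=c_3\,\Omega_3(P,P)_+$. By \eqref{eq:port}, $V_3^\top\Delta^{-1}V_3\preceq I+R$. Hence
\[
\Delta\succeq V_3(I+R)^{-1}V_3^\top\succeq V_3V_3^\top-V_3RV_3^\top .
\]
The other three inequalities hold exactly, so $Y(X_P)+V_3RV_3^\top\succeq Q$. A positive semidefinite matrix is at most $k$ times its block-diagonal part. The following pairs are therefore admissible:
\begin{align*}
A^0&=Y(2I)^{-1},&L^0&=Y(2I)-m,\\
A^1&=Y(X_P)^{-1},&L^1&=Y(X_P)-m+k\dg(V_3RV_3^\top).
\end{align*}
Since $\bar P=I/3$, we have $(1-t)A^0+t\bar A^1=D$. The spectra of $A^0$ and $A^1$ lie in $[1/2,5]$, whatever the size of $P$. Proposition \ref{prop:rot} gives
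\[
\CE(\Sigma)\le C_*+\tfrac{tk}2\,\tau\big(A^1V_3RV_3^\top\big).
\]
Letting $\tau(R)\to0$ proves the first claim.

For the second, suppose that $\underline C(\Sigma)\le C_*$, and let $D'$ attain the minimum defining $\underline C$. Then $\Lambda(D',m)\le\Lambda(D,m)$, so
\[
\tr(MD')=\tr(mD')\ge\tr(mD)=\tr(M\Sigma).
\]
As $D'\preceq\Sigma$, this forces $(\Sigma-D')M=0$, and hence $(D-D')M=0$. Taking diagonal blocks gives $D'=D$.

Let $E$ be the projection onto the switch terminals. For small $\eps>0$ we now have $\Lambda(D,m-\eps E)\le\Lambda(D,m)$, that is,
\[
\beta(Q-\eps E)\le\beta(Q)-\eps\tr(ED).
\]
Choose a block-diagonal $Y'\succeq Q-\eps E$ whose value is within $\eps^2$ of the infimum, and put $Y=Y'+\eps E\succeq Q$. Since $Y'\succeq m/2$, Taylor's formula gives, uniformly in the size of $Y$,
\[
0\le\tau(\log Y)-\beta(Q)\le\eps\big[\tau(EY^{-1})-\tr(ED)\big]+O(\eps^2).
\]
As $\eps\to0$, these matrices form a minimizing sequence with
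\[
\liminf\tau(EY^{-1})\ge\tr(ED)=32ND_s>16N .
\]
Lemma \ref{lem:rigid} yields a projection $P$ satisfying all four inequalities. It is nonzero, because $P=0$ would give $\tau(EY^{-1})=16N$ in the ultraproduct. By Lemma \ref{lem:color}(b), $\df(\mathsf G)=0$.
\end{IEEEproof}

\subsection{Reduction from the Halting Problem}

Adding independent terminals does not change $\CE$, so take $k=3232$. Suppose that an algorithm as in Theorem \ref{thm:unc} exists. By definition, $\CE(\Sigma\otimes I_r)=r\,\CE(\Sigma)$. We can therefore compute $\CE$ to any accuracy on rational inputs.

Given a Turing machine, compute $\mathsf G$ by Lemma \ref{lem:harris}, and then $\Sigma$ and $C_*$. For each $j\ge2$, compute a rational symmetric matrix $\Sigma_j$ with
\[
\|j(\Sigma_j-\Sigma)-I\|\le1/j .
\]
The terminals can add the outputs of two independent codes, and $\CE$ is invariant under scaling. Corollary \ref{cor:gap} and \eqref{eq:wyner} thus give
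\[
\CE(\Sigma_j)\le\CE(\Sigma)+\CE\big(j(\Sigma_j-\Sigma)\big)\le\CE(\Sigma)+d\log\frac{j+1}{j-1}.
\]
If the machine halts, Proposition \ref{prop:main} shows that
\begin{equation}\label{eq:test}
\CE(\Sigma_j)\le C_*+d\log\frac{j+1}{j-1}\qquad\text{for all }j\ge2 .
\end{equation}
If it does not halt, Propositions \ref{prop:conv} and \ref{prop:main} and the lower semicontinuity of $\underline C$ give $\liminf_j\CE(\Sigma_j)\ge\underline C(\Sigma)>C_*$. Then \eqref{eq:test} fails for some $j$.

A failure of \eqref{eq:test} is a strict inequality between computable numbers, so a search over $j$ and over the accuracy will find it. Running this search alongside the machine decides the halting problem. This contradiction proves Theorem \ref{thm:unc}.

\end{document}
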